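\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathpazo}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{informaltheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{protocol}{Protocol}

\newcommand{\Bdd}{B_2^d}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{Lookup Tables and Bessel's Inequality:\\
A Short Proof of the Minimax Separation for Inner-Product Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the estimation of \(x^\top y\), for \(x,y\) in the unit ball of
\(\mathbb R^d\), when \(Wd\) bits are stored about \(x\) and a query \(y\)
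may read \(Rd\) of them. Balasubramanian, Bhandari, and Kasiviswanathan
proved that the optimal mean-squared error, multiplied by \(d\), tends to
\(1/(4^R-1)\) if the addresses ignore the query. They also proved that
query-dependent addresses reduce it to at most
\((16+o(1))/[R\log(W/R)]\) as \(W\) grows at fixed \(R\).

We give short, self-contained proofs of both statements. For the first,
Bessel's inequality and one vanishing covariance turn an arbitrary decoder
into a nearly unbiased reconstruction along the source direction, with no
use of Fisher information. For the second, we round both vectors to integers
and compute their inner product exactly from lookup tables. This takes one
read batch instead of two, and gives the smaller bound
\(\exp(-\frac12\sqrt{R\log(W/R)})\).
\end{abstract}

\section{Introduction}

A data structure can spend extra space on precomputed answers, so that each
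query has less to read. Balasubramanian, Bhandari, and Kasiviswanathan
\cite{bbk} study the value of extra space for quantized inner products. A
source \(x\) is written into \(Wd\) bits, and a later query \(y\) must
estimate \(x^\top y\) from \(Rd\) of them. Their main theorem
\cite[Theorem~5.2]{bbk} says that the surplus is worthless unless the query
selects the addresses, and that it then improves the error by an unbounded
factor.

Their proof has two substantial parts. The lower bound for
query-independent reading estimates the Fisher information of a Gaussian
amplitude by differentiating posterior means and integrating by parts three
times. A further lemma converts this information into error. The upper bound
for query-dependent reading uses dithered Gaussian signs, a pilot estimate,
rejection sampling of cells, and the inversion of a response curve whose
slope must be controlled up to correlations \(\pm1\).

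\begin{quote}
\centering
\emph{How much of this statistical machinery does the separation need?}
\end{quote}

We show that both parts can be replaced by second-moment calculations and
counting. For the lower bound (Theorem~\ref{thm:full-read}), we take the
linear part of the decoder around a random point that reveals little about
the source. This reduces the problem to Shannon's bound for vector
reconstruction. For the upper bound (Theorem~\ref{thm:table}), we tabulate
the inner products of short blocks of the rounded source with all small
integer vectors. Rounding is then the only source of error. The outcome,
stated formally in Theorem~\ref{thm:separation}, is stronger than the
original theorem.

\begin{informaltheorem}[Informal Main Separation]
Let \(R>0\) be fixed and \(W\) sufficiently large. In the limit
\(d\to\infty\), the worst-case mean-squared errors, multiplied by \(d\), obey
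\[
\begin{aligned}
  \text{best query-independent protocol}&=\frac1{4^R-1},\\
  \text{explicit one-batch protocol}
    &\le e^{-\frac12\sqrt{R\log(W/R)}}
     =o\!\left(\frac1{R\log(W/R)}\right).
\end{aligned}
\]
\end{informaltheorem}

Sections~\ref{sec:independent} and~\ref{sec:dependent} contain the entire
proof and invoke no result of \cite{bbk}. That paper also has a refined
upper bound, with coefficient \(\pi/4\), which remains valid when \(R\)
varies with \(W/R\). The separation does not need it, but
Appendix~\ref{app:uniform} gives it a short proof as well.

\subsection{AI Disclosure}

This note, including its proofs, was written by an AI system. It has not
been refereed.

\section{Formal Model}

In this section, we recall the model of \cite{bbk}. Let \(\Bdd\) be the
Euclidean unit ball of \(\mathbb R^d\). An encoder maps \(x\in\Bdd\) to a
record of \(w\) bits. A reader inspects at most \(r\le w\) of them, and a
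decoder computes a real number \(\widehat s\) from those bits and the query
\(y\in\Bdd\). The three maps are measurable and otherwise arbitrary. They
may use public and private random seeds, whose collection \(\Omega\) is
independent of the inputs. The \emph{risk} of a protocol is
\[
  \sup_{x,y\in\Bdd}\E\,(\widehat s-x^\top y)^2 .
\]

\begin{definition}[Access Classes]
For fixed seeds, a reader is
\begin{itemize}[leftmargin=*]
\item \textbf{query-oblivious} if its addresses are constants;
\item \textbf{query-independent} if each address depends only on the bits
already read;
\item \textbf{query-adaptive} if each address may depend on those bits and
on \(y\).
\end{itemize}
The infima of the risk over these classes are \(\D_d^{\mathrm{obl}}(w,r)\),
\(\D_d^{\mathrm{ind}}(w,r)\), and \(\D_d^{\mathrm{ad}}(w,r)\). A
query-adaptive reader uses \(J\) \emph{batches} if its probes form \(J\)
groups of fixed sizes, with each group's addresses determined by \(y\) and
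the bits of earlier groups. We write \(\D_d^{\mathrm{full}}(L)\) for the
infimum when \(L\) bits are stored and all of them are read.
\end{definition}

\subsection{Notation}

An unmarked norm is Euclidean. Logarithms, mutual information \(I\), and
differential entropy \(h\) use base \(e\). We use the Gaussian
maximum-entropy inequality \cite[Chapter~8]{ct}: a random vector
\(U\in\mathbb R^d\) with finite second moment satisfies
\begin{equation}
  h(U)\le\frac d2\log\frac{2\pi e\,\E\|U\|^2}{d}.
  \label{eq:maxent}
\end{equation}
By Stirling's formula,
\(c_d:=d\operatorname{vol}(\Bdd)^{2/d}/(2\pi e)
=d\,\Gamma(d/2+1)^{-2/d}/(2e)\) tends to one.

\section{Related Work}

The model and the separation are from \cite{bbk}, whose proof is the only
earlier one we know. A related paper treats key--value caches \cite{readkv}.
The simulation in Theorem~\ref{thm:collapse} is that of \cite{bbk}.

For full reading, Ordentlich and Polyanskiy \cite[Theorem~3(2)]{op} attain
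\(1/(4^R-1)\) with nested lattices, and \cite{bbk} imports their theorem.
To stay self-contained, we use a classical random spherical code, with the
scale correction familiar from DRIVE and RaBitQ \cite{drive,rabitq}.
Safaryan, Shulgin, and Richt\'arik \cite{ssr} prove the converse for
unbiased vector compressors by shrinking the reconstruction. The same step
is combined with Shannon's bound for linear decoders in
\cite[Proposition~A.2]{bbk}, and our converse ends in this way. We also take
from \cite{bbk} the homogeneous extension of the decoder and the idea of
adding a Gaussian multiple of the source to the query. Our covariance
calculation is a relative of their Lemma~A.4. The vector we extract is the
usual gradient of a Gaussian smoothing; see \cite{ns}. Our contribution is
to observe that this vector reduces general decoders to the argument for
linear ones.

The construction uses two old tools. Unbiased rounding to a grid is applied
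to inner products by Alon and Klartag \cite{ak}. Tabulating blocks is the
Four Russians method \cite{adkf}, used for matrix--vector products by
Williams \cite{williams}. The closest precedent is de Wolf's bit-probe
structure for inner products modulo two \cite[Section~3.1]{dewolf}, which
writes a query as a sum of tabulated queries. Product quantization
\cite{pq} uses tables in the opposite direction: they are built from the
query and indexed by the source.

\section{Query-Independent Access}
\label{sec:independent}

In this section, we reduce query-independent reading to full reading and
then determine the full-read risk.

\subsection{Query-Independent Collapse}

\begin{theorem}[Collapse to Full Reading]
\label{thm:collapse}
For all \(d\ge1\) and \(w\ge r\ge0\), we have
\(\D_d^{\mathrm{obl}}(w,r)=\D_d^{\mathrm{ind}}(w,r)=\D_d^{\mathrm{full}}(r)\).
\end{theorem}

\begin{proof}
Given a query-independent protocol, make all its seeds public. The encoder
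can now run the reader itself and store just the \(r\) bits that the decoder
would have received. Hence,
\(\D_d^{\mathrm{full}}(r)\le\D_d^{\mathrm{ind}}(w,r)\). The inequalities
\(\D_d^{\mathrm{ind}}(w,r)\le\D_d^{\mathrm{obl}}(w,r)\le\D_d^{\mathrm{full}}(r)\)
hold because oblivious readers are query-independent and can read the first
\(r\) cells.
\end{proof}

\subsection{Full-Read Minimax Risk}

\begin{theorem}[Full-Read Constant]
\label{thm:full-read}
If \(L_d/d\to R>0\), then \(d\,\D_d^{\mathrm{full}}(L_d)\to1/(4^R-1)\).
\end{theorem}

For the converse, we reconstruct the source \(X\) by the linear part \(V\)
of the decoder around a random center \(Z\). The center contains a large
random multiple of \(X\), which forces \(V\) to be almost unbiased in that
direction. It also contains enough noise to reveal only \(o(d)\) bits
about \(X\).

\begin{proof}[Proof of the lower bound]
Take an \(L\)-bit protocol with risk \(D<\infty\). Let \(S=(M,\Omega)\)
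consist of the message and all seeds. Extend the decoder to every
\(y\in\mathbb R^d\) by \(g(S,y)=\|y\|\,\widehat s(S,y/\|y\|)\) and
\(g(S,0)=0\). Its mean-squared error at a fixed pair \((x,y)\) is at most
\(D\|y\|^2\).

Let \(X\) be uniform on \(\Bdd\), let \(\Theta\sim N(0,1)\), and let
\(G,G'\sim N(0,I_d)\), with \(X,\Theta,G,G',\Omega\) independent. Encode
\(X\), put \(\eps=d^{-1/5}\), and define
\[
  Z=\eps^{-1}\Theta X+\eps G',\qquad
  Y=Z+G,\qquad
  \xi=g(S,Y)-X^\top Y .
\]
Since \(\Omega\) is independent of \((X,Y)\),
\[
  \E\xi^2\le D\,\E\|Y\|^2\le v:=D(d+d\eps^2+\eps^{-2}).
\]
Write \(\E_G\) for integration over \(G\) alone, and set
\[
  V=\E_G[\,G\,g(S,Z+G)\,].
\]
This vector is a function of \((S,Z)\). Because
\(\E_G[G\,X^\top(Z+G)]=X\), we have \(V-X=\E_G[G\xi]\).

\emph{Variance.} The coordinates of \(G\) are orthonormal in \(L_2\), so
Bessel's inequality gives \(\|V-X\|^2\le\E_G\xi^2\). Thus,
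\begin{equation}
  \E\|V-X\|^2\le v.
  \label{eq:variance}
\end{equation}

\emph{Bias.} Condition on \((X,\Omega)\), so that \(\xi\) is a function of
\(Y\). The centered variables \(X^\top G-\eps\Theta\) and \(Y\) are jointly
Gaussian with covariance \(X-X=0\), and hence independent. Therefore,
\(\E[(X^\top G-\eps\Theta)\xi]=0\), and
\begin{equation}
  \bigl|\E X^\top(V-X)\bigr|
  =\bigl|\E[(X^\top G)\xi]\bigr|
  =\eps\,\bigl|\E[\Theta\xi]\bigr|\le\eps\sqrt v .
  \label{eq:bias}
\end{equation}

\emph{Shrinkage.} Put \(\widehat X=V/(1+v)\).
Equations~\eqref{eq:variance} and~\eqref{eq:bias}, together with
\(2\sqrt v\le1+v\), give
\begin{equation}
  \E\|\widehat X-X\|^2
  =\frac{\E\|(V-X)-vX\|^2}{(1+v)^2}
  \le\frac{v+v^2+2\eps v^{3/2}}{(1+v)^2}
  \le\frac v{1+v}+\eps .
  \label{eq:shrink}
\end{equation}

\emph{Information.} By Equation~\eqref{eq:maxent},
\[
  I(X;Z)\le h(Z)-h(\eps G')
  \le\frac d2\log\Bigl(1+\frac1{d\eps^4}\Bigr)\le\frac1{2\eps^4}.
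\]
The seeds are independent of \((X,Z)\), and the message adds at most
\(L\log2\). Since \(\widehat X\) is a function of \((S,Z)\),
\[
  h(X-\widehat X)\ge h(X\mid S,Z)
  \ge\log\operatorname{vol}(\Bdd)-L\log2-\frac1{2\eps^4}.
\]
Bounding the left side by Equations~\eqref{eq:maxent}
and~\eqref{eq:shrink} yields
\[
  c_d\,4^{-L/d}e^{-1/(d\eps^4)}\le\frac v{1+v}+\eps .
\]
As \(d\to\infty\), we have \(\eps\to0\), \(d\eps^4\to\infty\), and
\(v=(1+o(1))\,dD\). Every sequence of protocols with \(L/d\to R\) therefore
satisfies \(\liminf v/(1+v)\ge4^{-R}\), that is,
\(\liminf dD\ge1/(4^R-1)\).
\end{proof}

\begin{proof}[Proof of the upper bound]
Fix \(0<\gamma<\gamma'<\sqrt{1-4^{-R}}\). Draw
\(N=2^{L_d-\lceil\log_2(d+1)\rceil}\) independent public codewords, uniform
on the unit sphere. Write \(x=\|x\|u\) with \(\|u\|=1\). The encoder finds
the first codeword \(C\) with \(\tau:=C^\top u\ge\gamma\). It stores the
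index of \(C\) and the multiple \(\widehat\lambda\) of \(1/d\) nearest to
\(\lambda=\gamma\|x\|/\tau\in[0,1]\). If no codeword qualifies, it stores
\(\widehat\lambda=0\) and any index. The decoder returns
\(\widehat\lambda\,C^\top y/\gamma\).

For \(d\ge3\), the projection of a codeword on \(u\) has density
proportional to \((1-t^2)^{(d-3)/2}\le1\) on \([-1,1]\). Each codeword thus
qualifies with probability
\(p\ge\frac12(\gamma'-\gamma)(1-\gamma'^2)^{d/2}\). Since
\(4^R(1-\gamma'^2)>1\), the product \(Np\) grows exponentially in \(d\). The
search fails with probability at most \(e^{-Np}\), and then the error is at
most one.

Given success and \(\tau\), symmetry gives \(C=\tau u+\sqrt{1-\tau^2}\,U\)
with \(U\) uniform on the unit sphere of \(u^\perp\). Hence,
\(\lambda C/\gamma-x=\|x\|\sqrt{\tau^{-2}-1}\,U\), and
\(\E(U^\top y)^2\le1/(d-1)\). The \(L_2\) triangle inequality now gives
\[
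  \bigl\{\E(\widehat s-x^\top y)^2\bigr\}^{1/2}
  \le\sqrt{\frac{\gamma^{-2}-1}{d-1}}+\frac1{\gamma d}+e^{-Np/2}.
\]
Thus, \(\limsup d\,\D_d^{\mathrm{full}}(L_d)\le\gamma^{-2}-1\). Let
\(\gamma^2\uparrow1-4^{-R}\).
\end{proof}

\section{Query-Dependent Access and Separation}
\label{sec:dependent}

In this section, we describe the table protocol, count its bits, and deduce
the separation. The saving has a simple source: one table entry accounts
for \(s\) coordinates, while its length is only logarithmic in \(s\) and in
the rounding resolution.

\subsection{Explicit One-Batch Protocol}

Given integers \(K,s\ge1\), set
\[
  n=\lceil d/s\rceil,\qquad B=2Ks,\qquad
  \ell=\lceil\log_2(2sB^2+1)\rceil,\qquad Q=\{-B,\ldots,B\}^s .
\]
To \emph{round} a real number \(z\) is to replace it by
\(\lfloor z+U\rfloor\), with a fresh uniform \(U\in[0,1)\). The result is
within one of \(z\), has mean \(z\), and has variance at most \(1/4\). We pad
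vectors with zeros to length \(ns\), and write \(z_{[j]}\) for the \(j\)th
block of \(s\) coordinates of a vector \(z\).

\begin{protocol}[Rounding and Table Lookup]
\label{prot:table}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item \textbf{Encoder: Source Record.}
Round the coordinates of \(K\sqrt d\,x\) to obtain \(a\). Write \(a=Bp+c\),
where \(p_i\) is \(a_i/B\) truncated toward zero. Store the integer vector
\(p\). For every block \(j\) and every \(q\in Q\), store
\(c_{[j]}^\top q\) at a fixed address.

\item \textbf{Reader: Single Batch.}
Round the coordinates of \(K\sqrt d\,y\) to obtain \(b\), using a seed
shared with the decoder. By a fixed rule, write each \(b_{[j]}\) as a sum
of \(m_j=\lceil\|b_{[j]}\|_\infty/B\rceil\) elements of \(Q\). Read their
entries in the table of block \(j\), and read \(p\).

\item \textbf{Decoder: Final Output.}
Add the entries to obtain \(c^\top b\), and return
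\[
  \widehat s=\frac{B\,p^\top b+c^\top b}{K^2d}=\frac{a^\top b}{K^2d}.
\]
\end{enumerate}
\end{protocol}

The decomposition in Step 2 exists coordinate by coordinate: an integer of
absolute value at most \(mB\) is a sum of \(m\) integers in \([-B,B]\).

\subsection{Direct Query-Adaptive Upper Bound}

\begin{theorem}[Finite One-Batch Bound]
\label{thm:table}
Protocol~\ref{prot:table} stores at most \(n\ell\{1+(2B+1)^s\}\) bits, reads
at most \(3n\ell\) bits in one batch, and has risk at most \(1/(K^2d)\).
\end{theorem}

\begin{proof}
We first count bits. Since \(\|x\|_1,\|y\|_1\le\sqrt d\), every outcome of
the rounding satisfies
\[
  \|a\|_1,\ \|b\|_1\le Kd+d\le Bn .
\]
Thus, \(\|p\|_1\le n\). The positive and negative parts of \(p\) form
\(2ns\) nonnegative integers with sum at most \(n\), so the number of
possible \(p\) is at most
\[
  \binom{2ns+n}{n}\le\{e(2s+1)\}^n\le(8s+1)^n\le2^{n\ell}.
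\]
Hence, \(p\) fits in \(n\ell\) bits. Because \(\|c\|_\infty<B\), each of the
\(n(2B+1)^s\) table entries is an integer of absolute value at most
\(sB^2\), and fits in \(\ell\) bits. The reader fetches \(p\) and
\(\sum_jm_j\le n+\|b\|_1/B\le2n\) entries, at addresses determined by \(b\).

The products \(a_ib_i\), \(i\le d\), are independent with means
\(K^2d\,x_iy_i\), so \(\widehat s\) is unbiased. Moreover,
\[
  \Var(a^\top b)
  =\sum_{i\le d}\bigl\{\Var a_i\Var b_i+(\E a_i)^2\Var b_i
                       +(\E b_i)^2\Var a_i\bigr\}
  \le\frac d{16}+\frac{K^2d}2\le K^2d .
\]
Dividing by \((K^2d)^2\) gives the risk bound.
\end{proof}

\subsection{Unbounded Separation from Query-Independent Access}

\begin{theorem}[Unbounded Minimax Separation]
\label{thm:separation}
Fix \(R>0\), and put \(w_d=\lfloor\Lambda Rd\rfloor\) and
\(r_d=\lfloor Rd\rfloor\). For every \(\Lambda\ge1\),
\begin{equation}
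  \lim_{d\to\infty}d\,\D_d^{\mathrm{ind}}(w_d,r_d)
  =\lim_{d\to\infty}d\,\D_d^{\mathrm{obl}}(w_d,r_d)
  =\frac1{4^R-1}.
  \label{eq:independent}
\end{equation}
For all sufficiently large \(\Lambda\), an explicit one-batch protocol gives
\begin{equation}
  \limsup_{d\to\infty}d\,\D_d^{\mathrm{ad}}(w_d,r_d)
  \le e^{-\frac12\sqrt{R\log\Lambda}}
  \le\frac{16}{R\log\Lambda}.
  \label{eq:adaptive}
\end{equation}
For such \(\Lambda\), consequently,
\begin{equation}
  \liminf_{d\to\infty}
  \frac{\D_d^{\mathrm{ind}}(w_d,r_d)}{\D_d^{\mathrm{ad}}(w_d,r_d)}
  \ge\frac{e^{\frac12\sqrt{R\log\Lambda}}}{4^R-1}
  \ge\frac{R\log\Lambda}{16(4^R-1)},
  \label{eq:ratio}
\end{equation}
which tends to infinity with \(\Lambda\). The same holds with
\(\D_d^{\mathrm{obl}}\) in the numerator.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:collapse} and~\ref{thm:full-read} give
Equation~\eqref{eq:independent}. For Equation~\eqref{eq:adaptive}, run
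Protocol~\ref{prot:table} with
\[
  t=\sqrt{R\log\Lambda},\qquad K=\lceil e^{t/4}\rceil,\qquad
  s=\lceil3t/R\rceil .
\]
As \(\Lambda\to\infty\), we have \(\log s=o(t)\), so \(\log B\sim t/4\) and
\(\ell\sim t/\log4\). Therefore,
\[
  \frac{3\ell}s\to\frac R{\log4}<R,
  \qquad
  s\log(2B+1)\sim\frac34\log\Lambda .
\]
Fix \(\Lambda\) large enough that \(3\ell/s<R\) and
\(1+(2B+1)^s\le\Lambda\). Since \(n/d\to1/s\), we have \(3n\ell\le Rd\) for
all large \(d\). By Theorem~\ref{thm:table}, the protocol then meets both
budgets, and \(d\) times its risk is at most
\(K^{-2}\le e^{-t/2}\le16/t^2\). Dividing Equation~\eqref{eq:independent} by
Equation~\eqref{eq:adaptive} gives Equation~\eqref{eq:ratio}.
\end{proof}

One batch can be split into two, so Theorem~\ref{thm:separation} contains
every assertion of \cite[Theorem~5.2]{bbk} and of its informal two-batch
version.

\section{Discussion and Open Problems}

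At a fixed read rate, the separation needs no dependence of addresses on
returned bits, and the optimal error decays faster than every power of
\(1/\log\Lambda\). Its true order remains open. The geometric bound in
\cite[Corollary~6.3]{bbk} implies that \(d\) times the risk is
asymptotically at least \((2e\Lambda)^{-2R}\). Is polynomial decay in
\(\Lambda\) attainable?

We have not revisited the results of \cite{bbk} that concern its particular
protocols at finite \(\Lambda\), or its lower bounds for query-adaptive
readers. These are not part of the separation theorem.
Equation~\eqref{eq:adaptive} also has no bearing on the conjecture made
there, which concerns the regime \(R\log\Lambda\to0\).

\appendix

\section{A Bound Uniform in the Read Rate}
\label{app:uniform}

This appendix is not used above. It recovers the asymptotic coefficient
\(\pi/4\) of \cite[Theorem~B.5]{bbk}, with a threshold on \(\Lambda\) that
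does not depend on \(R\). We keep the pilot and the inversion of a mean
response from \cite{bbk}. We select the largest Gaussian projection, as
Hadar and Shayevitz do for correlation estimation \cite{hs}, and we update
the threshold once, as Kipnis and Duchi do for one-bit mean estimation
\cite{kd}. A little added noise removes the need to treat correlations
\(\pm1\) separately or to store the source norm. Below, \(\Phi\) and
\(\phi\) are the standard normal distribution function and density.

\begin{proposition}[Rate-Uniform Two-Batch Bound]
For every \(\eta>0\), there is \(\Lambda_0\) such that, for all
\(\Lambda\ge\Lambda_0\) and all \(R>0\), a two-batch protocol gives
\[
  \limsup_{d\to\infty}
  d\,\D_d^{\mathrm{ad}}(\lfloor\Lambda Rd\rfloor,\lfloor Rd\rfloor)
  \le\frac{(1+2\eta)\pi}{4R\log\Lambda}.
\]
\end{proposition}

\begin{proof}
By rescaling the answer, we may assume \(\|y\|=1\). Put \(\rho=x^\top y\) and
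\[
  m=\lceil\log\Lambda\rceil,\qquad
  N=\Bigl\lfloor\frac{\Lambda}{4m+2}\Bigr\rfloor,\qquad
  \mu=\sqrt{2\log N},\qquad
  T=\{i/m:i=-m,\ldots,m\}.
\]
The record has \(r=\lfloor Rd\rfloor\) independent groups. Each group uses
independent public \(G_1,\ldots,G_N\sim N(0,I_d)\) and \(\xi\sim N(0,1)\),
and stores the \(2N(2m+1)\le\Lambda\) bits
\[
  \mathbf1\Bigl\{\zeta G_j^\top x+\sqrt{1+\eta-\|x\|^2}\,\xi>\mu\tau\Bigr\},
  \qquad \zeta=\pm1,\quad j\le N,\quad\tau\in T.
\]
The reader takes one bit per group, always with the pair \((\zeta,j)\) that
maximizes \(\zeta G_j^\top y\). Let \(A\) be this maximum. Its law depends
only on \(N\). Given \(A\), the quantity compared with \(\mu\tau\) is normal
with mean \(\rho A\) and variance \(\sigma^2=1+\eta-\rho^2\ge\eta\). With
\(\alpha=(\rho A-\mu\tau)/\sigma\), the bit has mean \(\psi_\tau(\rho)\),
where
\[
  \psi_\tau(\rho)=\E\,\Phi(\alpha),\qquad
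  \psi_\tau'(\rho)
  =\E\Bigl[\phi(\alpha)\Bigl(\frac A\sigma
       +\frac{\alpha\rho}{\sigma^2}\Bigr)\Bigr].
\]
If \(|\rho-\tau|\le1/m\), then
\(|\alpha|\le\alpha_*:=(|A-\mu|+\mu/m)/\sqrt\eta\). Using
\(|\alpha|\phi(\alpha)\le1\), we obtain
\[
  \psi_\tau'(\rho)\ge
  \kappa:=\frac{\E[A\,\phi(\alpha_*)]}{\sqrt{1+\eta}}-\frac1\eta .
\]
Let \(\Lambda\to\infty\). For each \(\delta>0\), we have
\(N\Phi(-\mu-\delta)\to0\) and \(N\Phi(-\mu+\delta)\to\infty\), so
\(A-\mu\to0\) in probability. Since \(\mu/m\to0\), also \(\alpha_*\to0\) in
probability. Fatou's lemma gives
\(\liminf\kappa/\mu\ge\{2\pi(1+\eta)\}^{-1/2}\). As
\(\mu^2\sim2\log\Lambda\), there is \(\Lambda_0(\eta)\) beyond which
\(\kappa>0\) and \(1/(4\kappa^2)\le(1+2\eta)\pi/(4\log\Lambda)\). Fix such a
\(\Lambda\).

The first batch reads \(k=\lceil\sqrt r\rceil\) groups at \(\tau=0\). Let
\(\widetilde\rho\in[-1,1]\) be the point whose \(\psi_0\)-value is nearest
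to the average of these bits. The function \(\psi_0\) is continuous,
strictly increasing, and independent of \(d\), so its inverse is uniformly
continuous. Hoeffding's inequality therefore gives
\(\Prb\{|\widetilde\rho-\rho|>1/(2m)\}\le2e^{-ck}\), with
\(c=c(\Lambda,\eta)>0\).

The second batch reads the other \(r-k\) groups at the point \(\tau\in T\)
nearest to \(\widetilde\rho\). Let \(f\) be the average of these bits. The
decoder returns the point \(\widehat s\) of
\([-1,1]\cap[\tau-1/m,\tau+1/m]\) whose \(\psi_\tau\)-value is nearest to
\(f\). If \(|\widetilde\rho-\rho|\le1/(2m)\), this interval contains
\(\rho\), and \(|\widehat s-\rho|\le|f-\psi_\tau(\rho)|/\kappa\). Given the
first batch, \(f\) averages \(r-k\) independent bits with mean
\(\psi_\tau(\rho)\). Hence, uniformly over the inputs,
\[
  \E(\widehat s-\rho)^2\le\frac1{4\kappa^2(r-k)}+8e^{-ck}.
\]
Multiply by \(d\) and let \(d\to\infty\).
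\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ak}
N.~Alon and B.~Klartag.
Optimal compression of approximate inner products and dimension reduction.
In \emph{FOCS}, 2017. arXiv:1610.00239.

\bibitem{adkf}
V.~L. Arlazarov, E.~A. Dinic, M.~A. Kronrod, and I.~A. Farad\v{z}ev.
On economical construction of the transitive closure of a directed graph.
\emph{Dokl. Akad. Nauk SSSR}, 194, 1970.

\bibitem{bbk}
K.~Balasubramanian, S.~Bhandari, and S.~P. Kasiviswanathan.
Query-dependent reading for quantized inner-product estimation: A minimax
separation. arXiv:2610.24890, 2026.

\bibitem{readkv}
S.~Bhandari, L.~Gretta, K.~Balasubramanian, and S.~Kasiviswanathan.
Read what matters: Query-adaptive quantization for KV caches.
arXiv:2610.11245, 2026.

\bibitem{ct}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Second edition, Wiley, 2006.

\bibitem{rabitq}
J.~Gao and C.~Long.
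RaBitQ: Quantizing high-dimensional vectors with a theoretical error bound
for approximate nearest neighbor search. In \emph{SIGMOD}, 2024.

\bibitem{hs}
U.~Hadar and O.~Shayevitz.
Distributed estimation of Gaussian correlations. arXiv:1805.12472, 2018.

\bibitem{pq}
H.~J\'egou, M.~Douze, and C.~Schmid.
Product quantization for nearest neighbor search.
\emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 33, 2011.

\bibitem{kd}
A.~Kipnis and J.~C. Duchi.
Mean estimation from one-bit measurements. arXiv:1901.03403, 2019.

\bibitem{ns}
Y.~Nesterov and V.~Spokoiny.
Random gradient-free minimization of convex functions.
\emph{Found. Comput. Math.}, 17, 2017.

\bibitem{op}
O.~Ordentlich and Y.~Polyanskiy.
Optimal quantization for matrix multiplication. arXiv:2410.13780, 2024.

\bibitem{ssr}
M.~Safaryan, E.~Shulgin, and P.~Richt\'arik.
Uncertainty principle for communication compression in distributed and
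federated learning and the search for an optimal compressor.
arXiv:2002.08958, 2020.

\bibitem{drive}
S.~Vargaftik, R.~Ben-Basat, A.~Portnoy, G.~Mendelson, Y.~Ben-Itzhak, and
M.~Mitzenmacher.
DRIVE: One-bit distributed mean estimation. In \emph{NeurIPS}, 2021.

\bibitem{williams}
R.~Williams.
Matrix-vector multiplication in sub-quadratic time (some preprocessing
required). In \emph{SODA}, 2007.

\bibitem{dewolf}
R.~de Wolf.
Error-correcting data structures. arXiv:0802.1471, 2008.

\end{thebibliography}

\end{document}
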